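\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\YM}{\mathcal{YM}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\title[Energy quantization without neck analysis]{Yang-Mills energy quantization over degenerating Einstein manifolds without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen and Zhu that the energy of Yang-Mills connections over non-collapsed degenerating Einstein 4-manifolds is quantized. Integrating the Bochner formula over the closed manifold bounds the square root of the total curvature in $W^{1,2}$. It follows that the set where the curvature is at most $\eps$, measured at its own regularity scale, carries energy at most $C\eps$. This estimate replaces both the bubble-neck decomposition and the decay estimates on necks. The same argument yields the energy identity for the Riemannian curvature, the quantization of characteristic numbers, and the $L^{n/2}$ version in higher dimensions.
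\end{abstract}

\maketitle

\section{Introduction}

The compactness theory of Yang-Mills fields goes back to Uhlenbeck \cite{U1,U2}. Over a fixed 4-manifold, the energy lost by a sequence of such fields is exactly the energy of finitely many bubbles, see e.g. \cite{DK,Ri}, and see \cite{NV} for higher dimensions. Non-collapsed Einstein 4-manifolds have a parallel theory \cite{An89,BKN,Ti,Ba}, in which the limits are orbifolds and the bubbles are Ricci flat ALE (asymptotically locally Euclidean) spaces. Chen and Zhu \cite{CZ} proved the energy identity when the connections and the metrics degenerate simultaneously. The purpose of this paper is to give a simpler proof of their theorem.

Fix a compact group $G\subset SO(m)$. For a $G$-connection $A$ in a vector bundle over a Riemannian manifold or orbifold $X$, put
\[
\YM(X,A)=\int_X|F_A|^2\,dV .
\]
The connection is Yang-Mills if $d_A^*F_A=0$. We consider closed Einstein 4-manifolds $(M_j,g_j)$, $Ric(g_j)=\mu_jg_j$, and Yang-Mills $G$-connections $A_j$ in bundles $E_j\to M_j$ such that
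\begin{equation}\label{hyp}
|\mu_j|\le\mu,\quad \operatorname{diam}(M_j)\le D,\quad \vol(M_j)\ge V>0,\quad \YM(M_j,A_j)\le\Lambda_0 .
\end{equation}
A \emph{bubble} is a limit $(X,h,A)$ of rescalings of $(M_j,g_j,A_j)$, at scales tending to zero, in which $h$ and $A$ are not both flat. Two bubbles are \emph{separated} if they form at different scales or in different places, and \emph{equivalent} if they form at the same scale and place; see Definition \ref{def}. As in \cite{CZ}, bubbles are sorted by the underlying space:

\begin{itemize}
\item[] {\bf Type $\alpha$:} $X=\R^4$;
\item[] {\bf Type $\beta$:} $X$ is a complete, Ricci flat, non-flat ALE manifold or orbifold;
\item[] {\bf Type $\gamma$:} $X=\R^4/\Gamma$, with $\Gamma\subset SO(4)$ finite and nontrivial.
\end{itemize}

\begin{thm}\label{main}
Assume \eqref{hyp}. Along a subsequence, $(M_j,g_j,A_j)$ converges, smoothly away from finitely many points, to a compact Einstein orbifold $(M_\infty,g_\infty)$ with a Yang-Mills connection $A_\infty$, and there are finitely many pairwise separated bubbles $(X^i,h^i,A^i)$, $1\le i\le N$, with the following properties.
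\begin{itemize}
\item[(1)] The Yang-Mills energy is quantized:
\[
\lim_{j\to\infty}\YM(M_j,A_j)=\YM(M_\infty,A_\infty)+\sum_{i=1}^N\YM(X^i,A^i).
\]
\item[(2)] A bubble centered at a smooth point of $M_\infty$ has $X^i=\R^4$. A bubble centered at an orbifold singularity is of type $\alpha$, $\beta$ or $\gamma$.
\item[(3)] Every bubble of a subsequence is equivalent, along a further subsequence, to one of these $N$ bubbles.
\item[(4)] The identity in {\rm(1)} also holds with $|Rm|^2$ in place of $|F|^2$.
\end{itemize}
\end{thm}

Parts (1) and (2) are \cite[Theorem 1.1]{CZ}, where the sum is grouped by center and by type. Part (3) says that the sum runs over all bubbles, however they are found. Part (4) is the classical identity for Einstein metrics \cite{Ba}, which comes out of the proof and is not used in it.

The theorem rests on an estimate for a single triple $(M,g,A)$. Define the total curvature and its regularity scale by
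\begin{equation}\label{fr}
f=\big(|F_A|^2+|Rm(g)|^2\big)^{1/2},\qquad
r(x)=\max\big\{s\in(0,1]:\ f\le s^{-2}\text{ on }B(x,s)\big\}.
\end{equation}

\begin{thm}\label{thin}
If $(M,g,A)$ is an Einstein 4-manifold with a Yang-Mills connection as in \eqref{hyp}, then for every $\eps>0$,
\[
\int_{\{r^2f\le\eps\}}f^2\,dV\le C\eps,\qquad C=C(\mu,D,V,\Lambda_0,G).
\]
\end{thm}

We now describe the method. The proof in \cite{CZ} starts from the bubble tree of the metrics and from Bando's curvature decay on its necks \cite{Ba}. It compares the scales of the connections with those of the metrics, subdivides the necks, proves decay of $F_{A_j}$ on each piece by three elliptic lemmas from \cite{Ba}, and proceeds by induction over the tree. It also uses the energy identity over a non-degenerating base. The recent treatments of Dirac systems in the same setting \cite{CCZ}, and of Yang-Mills fields over a fixed base \cite{WY}, likewise work on necks.

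Here no neck appears. The Levi-Civita connection of an Einstein metric is Yang-Mills, so $(F_A,Rm)$ can be treated as one field. Its Bochner formula, integrated over $M$, bounds $f^{1/2}$ in $W^{1,2}$, and the Sobolev inequality then gives Theorem \ref{thin}. On the other hand, rescaling by $r$ at points where $r^2f>\eps$ gives a non-flat limit. These points therefore lie in the base or in a bubble, and the energy identity follows. We quote only the standard facts, listed in Section \ref{prelim}, that are needed to form a limit at one scale.

\begin{rem}
The individual tools are known. Proving energy identities by pairing the Lorentz spaces $L^{2,1}$ and $L^{2,\infty}$ is an idea of Lin and Rivi\`ere \cite{LR}. For Yang-Mills fields it was used in \cite{Ri} and \cite{GLR}, where in dimension four the $L^{2,1}$ bound is obtained on an annulus in a Coulomb gauge. Refined Kato inequalities are used for decay estimates in \cite{BKN,Ra,CZ}. The integrated form in Lemma \ref{bochner} is the computation behind the gap theorems of Gursky-LeBrun \cite{GL} and Gursky-Kelleher-Streets \cite{GKS}, and Jiang and Naber \cite{JN} apply it to $(|Rm|^2+1)^{1/2}$. The truncation in the proof of Theorem \ref{thin} is Maz'ya's \cite{Ma}. The regularity scale is as in \cite{CN,NV}, and separated sequences of points and scales are as in \cite{BC,BY}. Our contribution is the observation that these tools give the global estimate of Theorem \ref{thin}, and that this estimate makes the geometry of the necks irrelevant.
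\end{rem}

\textbf{Notation.} Unless stated otherwise, $C$ is a positive constant depending only on $\mu,D,V,\Lambda_0$ and $G$. Balls are open, $\Delta=\operatorname{div}\nabla$, and volume elements are usually omitted. We write $f_j,r_j$ for the functions \eqref{fr} on $M_j$, and $f_X$ for the total curvature of a limit $(X,h,A)$.

Section \ref{appl} records an application to characteristic numbers. Section \ref{prelim} states the background results. Section \ref{proof} proves Theorems \ref{thin} and \ref{main} and ends with the higher dimensional case.

\section{An application to characteristic numbers}\label{appl}

Let $q(F,Rm)$ be a quadratic form invariant under $G\times O(4)$, or under $G\times SO(4)$ if the $M_j$ are oriented. Examples are the Chern-Weil integrands of $p_1(E_j)$ and of the Euler number and signature of $M_j$. The case of $p_1(E_j)$ is \cite[Theorem 2.1]{CZ}.

\begin{thm}
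In the situation of Theorem \ref{main}, with $X^0=M_\infty$,
\[
\lim_{j\to\infty}\int_{M_j}q=\sum_{i=0}^N\int_{X^i}q .
\]
\end{thm}

\begin{proof}
Take compact sets $K^i\subset X^i$ on which the convergence is smooth. Their images in $M_j$ are disjoint for large $j$ (Lemma \ref{disjoint}), and the integral of $q$ over them tends to $\sum_i\int_{K^i}q$. By parts (1) and (4) of Theorem \ref{main}, the integral of $f_j^2$ over the rest of $M_j$ tends to $\sum_i\int_{X^i\setminus K^i}f_{X^i}^2$, which is arbitrarily small for large $K^i$. Since $|q|\le C(q)f^2$, the result follows.
\end{proof}

\section{Preliminaries on Einstein 4-manifolds and Yang-Mills fields}\label{prelim}

\subsection{Uniform estimates}
The following hold for every $(M,g,A)$ as in \eqref{hyp}, with constants depending only on $\mu,D,V,\Lambda_0,G$.

\begin{itemize}
\item[(P1)] (Bishop's inequality.) $\vol B(x,s)\le Cs^4$ for all $s>0$. In particular $\vol M\le C$.
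\item[(P2)] (Sobolev inequality, see \cite{An89,He}.) For Lipschitz functions $\varphi$ on $M$,
\[
\Big(\int\varphi^4\Big)^{1/2}\le C\int\big(|\nabla\varphi|^2+\varphi^2\big).
\]
\item[(P3)] (Cheeger-Naber \cite{CN}.) $\int|Rm|^2\le C$. Hence $\int f^2\le\Lambda$ for a uniform $\Lambda$.
\item[(P4)] ($\eps$-regularity, \cite{An89,BKN} for $Rm$ and \cite{U1} for $F_A$.) There is $\eps_0>0$ such that if $0<s\le1$ and $\int_{B(x,2s)}f^2\le\eps_0$, then $f\le s^{-2}$ on $B(x,s)$, that is, $r(x)\ge s$.
\end{itemize}

\subsection{Limits at one scale}
A \emph{scale} is a sequence $\sigma=(x_j,\lambda_j)$ with $x_j\in M_j$ and $0<\lambda_j\le1$. The total curvature in the metric $\lambda_j^{-2}g_j$ is $\lambda_j^2f_j$, and the measure $f_j^2\,dV$ does not change under this rescaling.

The next statement combines orbifold compactness \cite{An89,An90,BKN,Ti,Ba} with Uhlenbeck's compactness and removable singularity theorems \cite{U1,U2}. It concerns one scale at a time and makes no assertion about loss of energy.

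\begin{thm}\label{compact}
Assume \eqref{hyp}, and let $\sigma$ be a scale with $\lambda_j\equiv1$ or $\lambda_j\to0$. The following hold along a subsequence.
\begin{itemize}
\item[(a)] $(M_j,\lambda_j^{-2}g_j,x_j)$ converges in the pointed Gromov-Hausdorff sense to a complete Einstein orbifold $(X,h,x)$ with finitely many singular points, and the metrics converge smoothly away from these points. If $\lambda_j\to0$, then $X$ is either a non-flat Ricci flat ALE space or $\R^4/\Gamma$, with $\Gamma\subset SO(4)$ finite and possibly trivial.
\item[(b)] There are a finite set $S\subset X$ containing the singular points, and embeddings $\Phi_j$ into $M_j$, defined near any given compact subset of $X\setminus S$ for large $j$, such that
\[
\lambda_j^{-2}\Phi_j^*g_j\to h,\qquad \Phi_j^*A_j\to A\quad\text{(up to bundle isomorphisms)}
\]
in $C^\infty_{loc}(X\setminus S)$. Points $y_j\in M_j$ converge to $y\in X\setminus S$ exactly when $y_j=\Phi_j(z_j)$ for large $j$, with $z_j\to y$. The connection $A$ is Yang-Mills and extends smoothly over $S$ in orbifold charts.
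\item[(c)] The curvature blows up at each $p\in S$: there are $p_j\in M_j$ converging to $p$ with $\lambda_j^2f_j(p_j)\to\infty$.
\end{itemize}
\end{thm}

These properties persist along further subsequences. By (b), the bounds (P1) on the volume of balls and $\int f_X^2\le\Lambda$ hold on $X$.

\begin{defn}\label{def}
A scale satisfying {\rm(a)--(c)} is called the \emph{base} if $\lambda_j\equiv1$; its limit is $(M_\infty,g_\infty,A_\infty)$. It is called a \emph{bubble} if $\lambda_j\to0$ and $f_X\not\equiv0$; we use the same word for its limit. The \emph{center} of a bubble is the limit of $x_j$ in $M_\infty$, which exists along a subsequence. Two scales $(x_j,\lambda_j)$ and $(x_j',\lambda_j')$ are \emph{equivalent} if
\[
\frac{\lambda_j}{\lambda_j'}+\frac{\lambda_j'}{\lambda_j}+\frac{d_{g_j}(x_j,x_j')}{\lambda_j+\lambda_j'}
\]
is bounded, and \emph{separated} if it tends to infinity.
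\end{defn}

Note that the base is separated from every bubble.

\section{Proof of the energy quantization}\label{proof}

\subsection{The a priori estimate}
Fix $(M,g,A)$ as in \eqref{hyp}. For $\delta>0$ let $u=(f^2+\delta^2)^{1/4}$. This function is smooth, and it decreases uniformly to $f^{1/2}$ as $\delta\to0$.

\begin{lem}\label{bochner}
There is $c=c(G)$ such that for every Lipschitz function $\zeta$ on $M$,
\[
\int\zeta^2|\nabla u|^2\le c\int\zeta^2u^4+12\int|\nabla\zeta|^2u^2 .
\]
\end{lem}

\begin{proof}
Regard $\Omega=(F_A,Rm)$ as a 2-form with values in $\operatorname{ad}E\oplus\mathfrak{so}(TM)$, so that $|\Omega|=f$. It is closed by the Bianchi identities. It is coclosed by the Yang-Mills equation and by the contracted second Bianchi identity, since $Ric$ is parallel. The Weitzenb\"ock formula \cite{BL} therefore expresses $\nabla^*\nabla\Omega$ as a quadratic expression in $\Omega$, whence
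\begin{equation}\label{weitz}
\tfrac12\Delta f^2\ge|\nabla\Omega|^2-cf^3 .
\end{equation}
In any orthonormal frame, the equation $(d_\nabla+d_\nabla^*)\Omega=0$ reads
\[
\sum_{k=1}^4(e^k\wedge{}-\iota_{e_k})\nabla_k\Omega=0,
\]
and each operator $e^k\wedge{}-\iota_{e_k}$ is an isometry of the exterior algebra. Hence $|\nabla_1\Omega|^2\le3\sum_{k\ge2}|\nabla_k\Omega|^2$, that is, $|\nabla\Omega|^2\ge\frac43|\nabla_1\Omega|^2$.

Let $w=u^2=(f^2+\delta^2)^{1/2}$, and at a given point choose the frame so that $\nabla w$ is a multiple of $e_1$. Then $|\nabla w|=|\langle\nabla_1\Omega,\Omega\rangle|/w\le|\nabla_1\Omega|$, and \eqref{weitz} gives
\[
w\Delta w=\tfrac12\Delta f^2-|\nabla w|^2\ge\tfrac13|\nabla w|^2-cw^3 .
\]
Dividing by $w$, we obtain
\begin{equation}\label{key}
\Delta(u^2)\ge\tfrac43|\nabla u|^2-cu^4 .
\end{equation}
Multiply by $\zeta^2$, integrate by parts, and use $4|\zeta|u|\nabla\zeta||\nabla u|\le\frac13\zeta^2|\nabla u|^2+12|\nabla\zeta|^2u^2$.
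\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thin}}]
First, for $s>0$ apply (P2) to $\min\{(u-s)_+,s\}$:
\[
s^2\big(\vol\{u>2s\}\big)^{1/2}\le C\int_{\{s<u<2s\}}|\nabla u|^2+Cs^2\vol\{u>s\}.
\]
Integrate against $ds/s$ over $(0,\infty)$. By Fubini's theorem and Lemma \ref{bochner} with $\zeta=1$,
\[
\int_0^\infty s\big(\vol\{u>2s\}\big)^{1/2}ds\le C\log2\int|\nabla u|^2+\frac C2\int u^2\le C\int(u^4+u^2).
\]
Substitute $t=4s^2$, use $u^2\ge f$ on the left, and let $\delta\to0$ on the right. With (P1) and (P3) this gives
\begin{equation}\label{L21}
\int_0^\infty\big(\vol\{f>t\}\big)^{1/2}dt\le C\int(f^2+f)\le C .
\end{equation}

Second, we claim that
\begin{equation}\label{weak}
\vol\{r<s\}\le Cs^4\qquad\text{for all }s>0 .
\end{equation}
For $s>1$ this follows from $\vol M\le C$. For $s\le1$, take a maximal disjoint family of balls $B(x,2s)$ with $r(x)<s$. By (P4) each has $\int_{B(x,2s)}f^2>\eps_0$, so there are at most $\Lambda/\eps_0$ of them. The doubled balls cover $\{r<s\}$, and (P1) gives \eqref{weak}.

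Finally, let $T=\{r^2f\le\eps\}$. On $T\cap\{f>t\}$ we have $r^2<\eps/t$. So the volume of this set is at most $C\eps^2/t^2$ by \eqref{weak}, and it is also at most $\vol\{f>t\}$. Taking the geometric mean of the two bounds and using \eqref{L21},
\[
\int_Tf^2=\int_0^\infty2t\,\vol\big(T\cap\{f>t\}\big)\,dt
\le C\eps\int_0^\infty\big(\vol\{f>t\}\big)^{1/2}dt\le C\eps .\qedhere
\]
\end{proof}

\subsection{Counting the bubbles}
The next two lemmas bound the number of pairwise separated bubbles.

\begin{lem}\label{gap}
There is a uniform $\eps_1>0$ such that every bubble has $\int_Xf_X^2\ge\eps_1$.
\end{lem}

\begin{proof}
Apply (P2) to $\zeta u$ on $M_j$, use Lemma \ref{bochner}, and let $\delta\to0$:
\[
\Big(\int\zeta^4f_j^2\Big)^{1/2}\le C\int\big(\zeta^2f_j^2+|\nabla\zeta|^2f_j+\zeta^2f_j\big).
\]
In the metric $\lambda_j^{-2}g_j$ the last term acquires the factor $\lambda_j^2$, and the other terms keep their form. So for Lipschitz $\zeta$ with compact support in $X\setminus S$, passing to the limit and using the Cauchy-Schwarz inequality,
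\[
\Big(\int_X\zeta^4f_X^2\Big)^{1/2}\le C\int_X\zeta^2f_X^2
+C\Big(\int_X|\nabla\zeta|^4\Big)^{1/2}\Big(\int_{\{\nabla\zeta\ne0\}}f_X^2\Big)^{1/2}.
\]
For large $k$, let $\zeta_k$ be $0$ where $d(\cdot,S)\le1/k$ or $d(\cdot,x)\ge2k$, be $1$ where $d(\cdot,S)\ge2/k$ and $d(\cdot,x)\le k$, and be linear in the distance in between. By (P1), $\int|\nabla\zeta_k|^4$ is bounded in $k$. Since $f_X^2$ is integrable, the last term tends to $0$. Thus $e=\int_Xf_X^2>0$ satisfies $e^{1/2}\le Ce$.
\end{proof}

\begin{lem}\label{disjoint}
Let $\sigma,\sigma'$ be separated, each being the base or a bubble. If $K\subset X\setminus S$ and $K'\subset X'\setminus S'$ are compact, then $\Phi_j(K)\cap\Phi_j'(K')=\emptyset$ for large $j$.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there is a common point $y_j$, and by symmetry we may assume $\lambda_j'\le\lambda_j$. Then $d(x_j,x_j')=O(\lambda_j)$, so separation forces $\lambda_j'/\lambda_j\to0$. In particular $\sigma'$ is a bubble. Choose $z\in X'\setminus S'$ with $f_{X'}(z)>0$ and put $z_j=\Phi_j'(z)$. Then $(\lambda_j')^2f_j(z_j)\to f_{X'}(z)$, so $\lambda_j^2f_j(z_j)\to\infty$. But $d(z_j,y_j)=O(\lambda_j')=o(\lambda_j)$, so at the scale $\sigma$ a subsequence of $z_j$ converges to a point of $K$. Along it $\lambda_j^2f_j(z_j)$ is bounded by Theorem \ref{compact}(b), a contradiction.
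\end{proof}

\subsection{The energy identity}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\textbf{Step 1: choice of the bubbles.}
Pass to a subsequence along which the base $\sigma^0$ converges, with limit $X^0=M_\infty$. Whenever some subsequence has a bubble separated from all those already chosen, pass to that subsequence and add the bubble to the list. By Lemmas \ref{gap} and \ref{disjoint} and (P3), any $N$ pairwise separated bubbles satisfy
\[
N\eps_1\le\sum_{i=1}^N\int_{X^i}f_{X^i}^2\le\Lambda .
\]
So the process stops, with a possibly empty list $\sigma^1,\dots,\sigma^N$. We mark the data of $\sigma^i$ by a superscript $i$. No bubble of a subsequence is separated from all the $\sigma^i$, and this is assertion (3).

We may assume that the centers exist. Near a smooth point of $M_\infty$ the metrics $g_j$ converge smoothly, so a bubble centered there has $X^i=\R^4$. Together with Theorem \ref{compact}(a), this proves (2).

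\smallskip
\textbf{Step 2: the base and the bubbles cover $\{r_j^2f_j>\eps\}$.}
Fix $\eps>0$. We claim that there are compact sets $K^i\subset X^i\setminus S^i$ such that
\begin{equation}\label{cover}
\{r_j^2f_j>\eps\}\subset\bigcup_{i=0}^N\Phi_j^i(K^i)\qquad\text{for all large }j .
\end{equation}
Suppose not. Exhausting each $X^i\setminus S^i$ by compact sets and taking a diagonal subsequence, we find $y_j\in M_j$ with $r_j(y_j)^2f_j(y_j)>\eps$ such that
\begin{equation}\label{escape}
\text{for each $i$ and each compact $K\subset X^i\setminus S^i$,}\quad y_j\notin\Phi_j^i(K)\text{ for large }j .
\end{equation}
Put $\rho_j=r_j(y_j)$. By the definition of $r_j$,
\begin{equation}\label{bounded}
\rho_j^2f_j\le1\quad\text{on }B(y_j,\rho_j).
\end{equation}

Along a subsequence, the scale $\tau=(y_j,\rho_j)$ is equivalent to some $\sigma^i$. Indeed, if $\rho_j\not\to0$, we can take $i=0$ because the diameters are bounded. If $\rho_j\to0$, let $(Y,y)$ be a limit of $\tau$ given by Theorem \ref{compact}. By \eqref{bounded} and part (c) of that theorem, $y$ is not in the blow-up set, so $f_Y(y)\ge\eps$. Thus $\tau$ is a bubble, and (3) applies.

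By this equivalence, at the scale $\sigma^i$ a subsequence of $y_j$ converges to a point $p\in X^i$, and \eqref{bounded} bounds the rescaled curvature on a ball of fixed radius around $y_j$. Hence $p\notin S^i$, again by Theorem \ref{compact}(c). Then $y_j\in\Phi_j^i(K)$ for a compact neighborhood $K$ of $p$ in $X^i\setminus S^i$ and large $j$. This contradicts \eqref{escape} and proves \eqref{cover}.

\smallskip
\textbf{Step 3: conclusion.}
For large $j$ the sets $\Phi_j^i(K^i)$ are disjoint by Lemma \ref{disjoint}, and their complement lies in $\{r_j^2f_j\le\eps\}$ by \eqref{cover}. Since $|F_{A_j}|\le f_j$, Theorem \ref{thin} gives
\[
0\le\YM(M_j,A_j)-\sum_{i=0}^N\int_{\Phi_j^i(K^i)}|F_{A_j}|^2\le C\eps .
\]
By smooth convergence on each $K^i$, with $A^0=A_\infty$,
\[
\sum_{i=0}^N\int_{K^i}|F_{A^i}|^2\le\liminf_{j\to\infty}\YM(M_j,A_j)
\le\limsup_{j\to\infty}\YM(M_j,A_j)\le\sum_{i=0}^N\int_{K^i}|F_{A^i}|^2+C\eps .
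\]
The inclusion \eqref{cover} remains true when the $K^i$ are enlarged. Let them exhaust $X^i\setminus S^i$, and then let $\eps\to0$. This proves (1). Since $|Rm(g_j)|\le f_j$, the same lines prove (4).
\end{proof}

\subsection{Higher dimensions}
The higher dimensional analog stated in \cite{CZ} needs only a change of exponents.

\begin{thm}
Let $n>4$, and let $(M_j,g_j)$ be closed Einstein $n$-manifolds with Yang-Mills $G$-connections $A_j$. Assume the first three bounds in \eqref{hyp} and $\int_{M_j}f_j^{n/2}\le\Lambda$. Then Theorem \ref{main} holds with the energies $\int|F|^{n/2}$ and $\int|Rm|^{n/2}$, and with bubbles over $\R^n$, over non-flat Ricci flat ALE spaces, and over flat cones $\R^n/\Gamma$.
\end{thm}

\begin{proof}
Now (P3) is a hypothesis, and the other results of Section \ref{prelim} hold with the $n$-dimensional exponents. Put $w=(f^2+\delta^2)^{1/2}$, $p=(n-2)/2>1$ and $u=w^{p/2}$. From \eqref{weitz} and $|\nabla w|\le|\nabla\Omega|$ we get $\Delta w\ge-cw^2$, so \eqref{key} is replaced by
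\[
\Delta(u^2)\ge\frac{4(p-1)}p|\nabla u|^2-cp\,u^{2n/(n-2)} .
\]
The proofs of \eqref{L21} and \eqref{weak} then give
\[
\int_0^\infty t^{\frac n2-2}\big(\vol\{f>t\}\big)^{1-\frac2n}dt\le C,\qquad \vol\{r<s\}\le Cs^n .
\]
For $T=\{r^2f\le\eps\}$ it follows that $\vol(T\cap\{f>t\})\le C\eps t^{-1}(\vol\{f>t\})^{1-2/n}$, and hence $\int_Tf^{n/2}\le C\eps$. In Lemma \ref{gap} the same cutoffs have $\int|\nabla\zeta_k|^n$ bounded, and H\"older's inequality gives $e^{1-2/n}\le Ce$ for $e=\int_Xf_X^{n/2}$. Lemma \ref{disjoint} and Steps 1--3 are unchanged apart from the exponent in the energy.
\end{proof}

\end{document}
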